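\documentclass[twocolumn,pra]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\begin{document}

\title{Optimal quantum gates with atomic ensembles and a single flying photon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest probability with which an arbitrary gate on $n$ ensemble qubits in separate cavities can be completed, exactly and without photon loss, by reflecting light from the cavities. The optimum is the value of a convex program at every internal cooperativity $C$. One flying photon and linear optics approach it, and no use of further photons, nonlinear optics or feed-forward exceeds it. For a phase flip conditioned on a Boolean function $f$ and performed by reflections alone, the least failure probability is asymptotic to $4\,\mathrm{Adv}(f)/\sqrt C$, where $\mathrm{Adv}$ is the quantum adversary bound. Our error estimate allows $n$ to grow with $C$. Every $n$-qubit gate can be performed with failure probability at most about $3n/\sqrt C$, whatever its circuit size. For all read-once formulas we find the optimum in closed form, including the bad cavity regime.
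\end{abstract}

\maketitle

\section{INTRODUCTION}

A photon reflected from a cavity acquires a sign that depends on the qubit inside \cite{DK,DWK}. Mei, Feng, Yu and Zhang \cite{Mei} combined this effect with ensemble qubits defined by the Rydberg blockade \cite{Lukin}. They obtained a heralded controlled phase flip (CPF) between two ensembles and built cluster states and remote operations from it. Reflection gates have since been realized between distant atoms \cite{Daiss}, and the conditional phase has been observed with a blockaded ensemble \cite{Vaneecloo}.

The main cost of this architecture is photon loss, which is set by the internal cooperativity $C$ defined below. With the output mirror optimized, the sequential two-node CPF gate fails with probability about $6/\sqrt C$ \cite{Goto,Kikura}, and a circuit pays this for each of its gates. For a single emitter, the limit over all passive optical structures is known \cite{Nadarloo}, following work on one semi-transparent object \cite{Mitchison}. For many nodes there are particular constructions. Cohen and M{\o}lmer gave an approximate multiply controlled phase flip with one photon \cite{Cohen}, and one photon in many time bins can prepare many-qubit states \cite{Zhang,Propp}. These works do not determine how well a given many-qubit gate can be performed.

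We solve this problem for reflection protocols with ideal external optics. The results are as follows. $(i)$ For every gate and every $C$, the optimal success probability is given by Eq.~(\ref{main}), and one photon suffices to approach it at unit fidelity. $(ii)$ The failure probability of the phase flip $(-1)^{f(x)}$ is governed, with a sharp constant, by the adversary bound of $f$, see Eq.~(\ref{adv}). The same holds for measuring $f$. $(iii)$ No $n$-qubit gate need fail with probability above about $3n/\sqrt C$. The full set of CPF gates for a square cluster state costs $2n/\sqrt C$ to first order, compared with $12n/\sqrt C$ gate by gate. Both constants are optimal. $(iv)$ For every read-once formula the optimum has the closed form (\ref{formula}), and a static network of $O(n)$ beam splitters attains it.

The method draws on query complexity and operator theory. Our weights are a version of the multiplicative adversary \cite{Spalek}. Turning a positivity condition into a network is Agler's realization argument \cite{Agler}, also used in quantum signal processing \cite{Low}. Reusing a small circulating state is due to Belovs and Yolcu \cite{BY}, who identified the adversary bound with an expected number of queries. Their theorem suggests $(ii)$ to first order for a fixed $f$. A program of the same type as our diagonal one occurs in a query--fidelity tradeoff of Ben-David and Ebtehaj \cite{BDE}. What we add is the exact optimum at finite loss, its extension to nondiagonal gates, and an estimate at unit fidelity that remains valid for growing $n$.

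Section II derives the general optimum and Sec.~III applies it. Section IV discusses the assumptions. Section V treats arbitrary and small $C$, and Sec.~VI concludes.

\section{IDEA AND OPERATIONS}

\subsection{Ensemble qubits and photon reflection}

Each of $n$ nodes is a one-sided cavity containing a blockaded ensemble. As in Ref.~\cite{Mei}, $|0\rangle$ has all atoms in an uncoupled ground level, and $|1\rangle$ has one shared excitation in a second ground level that couples to the cavity at rate $g$. Single-qubit rotations are taken to be ideal. Let $\kappa_e$, $\kappa_i$ and $\gamma$ be the amplitude decay rates through the output mirror, through internal loss and through spontaneous emission. A photon detuned by $\Delta_c$ from the cavity and by $\Delta_a$ from the atoms is reflected from the state $|x\rangle$ with amplitude \cite{Kikura}
\begin{equation}
r_x=\frac{\zeta_x-\kappa_e}{\zeta_x+\kappa_e},\qquad
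\zeta_x=\kappa_i-i\Delta_c+\frac{x g^2}{\gamma-i\Delta_a}.
\label{r}
\end{equation}
We put $C=g^2/\kappa_i\gamma$, which is twice the $C_{\rm in}$ of Ref.~\cite{Kikura}, and define
\begin{gather}
\rho=\frac{\sqrt{1+C}-1}{\sqrt{1+C}+1},\qquad \epsilon=\rho^{-2}-1,\notag\\
\tau=\frac{2\rho}{1+\rho^2}=\frac{C}{C+2}.
\end{gather}
For large $C$ we have $\epsilon\simeq4/\sqrt C$. On resonance, the choice $\kappa_e=\kappa_i\sqrt{1+C}$ gives $r_1=-r_0=\rho$ \cite{Goto}. Up to a fixed phase, a long pulse reflected from node $j$ then applies $\rho Z_j$.

Every other setting is a function of this one. Equation (\ref{r}) gives
\begin{equation}
\left|\frac{r_1-r_0}{1-\bar r_0r_1}\right|
=\left|\frac{\zeta_1-\zeta_0}{\zeta_1+\bar\zeta_0}\right|
=\frac{g^2}{|g^2+2\kappa_i(\gamma-i\Delta_a)|}\le\tau .
\label{dist}
\end{equation}
The disk automorphism $\mu_a(z)=(a-z)/(1-\bar az)$ is its own inverse and exchanges $a$ and $0$. By Eq.~(\ref{dist}), the function
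\begin{equation}
\varphi(z)=\mu_{r_0}\!\left(\mu_{r_0}(r_1)\,\mu_\rho(z)/\tau\right)
\label{phi}
\end{equation}
is analytic and bounded by one on the closed unit disk. It sends $\rho$ to $r_0$ and $-\rho$ to $r_1$, so the reflection operator is $\varphi(\rho Z_j)$.

\subsection{Protocols and gate performance}

A protocol is any finite sequence of steps of three kinds.

(a) An arbitrary quantum operation or measurement acts on the light and on auxiliary systems outside the nodes.

(b) Single-qubit unitaries are applied to the nodes.

(c) Light is reflected from a node, at any frequency and any $\kappa_e$. Each surviving photon contributes the factor (\ref{r}), so pulses with several photons are assumed not to saturate the atoms.

Every step may depend on earlier measurement results. A run succeeds if no photon is lost in the nodes and the results are accepted. A protocol performs $U$ with probability $\eta$ if its successful runs apply the map $\varrho\mapsto\eta U\varrho U^\dagger$. With one photon, success is heralded by its detection. Let $P(U)$ be the supremum of $\eta$ over all protocols. For diagonal $U$, let $P_0(U)\le P(U)$ be the supremum when step (b) is not used.

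We treat operators on the qubits as vectors, with $\langle K|K'\rangle=2^{-n}\mathrm{tr}\,K^\dagger K'$. The Pauli strings $Q$ are an orthonormal basis. We write $K=\sum_QK_QQ$, and $|Q|$ for the number of qubits on which $Q$ acts nontrivially. The letter $V$ denotes a product of single-qubit unitaries, and $\sigma$ denotes an operator $V^\dagger Z_jV$.

A \emph{weight} is a nonzero positive semidefinite form $W(K)=\langle K|W|K\rangle$ such that
\begin{equation}
W(\rho\sigma K)\le W(K)\quad\text{for all $\sigma$ and $K$.}
\label{weight}
\end{equation}
In particular $W(Q)\le\rho^{-2|Q|}W(I)$, so $W(I)>0$. Our main result is that, for every unitary $U$ and every $C>0$,
\begin{equation}
\frac1{P(U)}=\sup_W\,\min_V\,\frac{W(VU)}{W(I)} .
\label{main}
\end{equation}

The same formula holds for $P_0$ with only diagonal $K$, with $\sigma=Z_j$ and with $V=I$. The derivation below covers both cases. In the diagonal case $K$ is a vector in $\mathbb C^{2^n}$, and a weight is a matrix with $Z_jWZ_j\le(1+\epsilon)W$ for all $j$. Equation (\ref{main}) is then a semidefinite program. Its constraints are preserved by $W\to D^\dagger WD$ for diagonal $D$ and by adding a positive multiple of the identity. Hence
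\begin{equation}
\frac1{P_0(U)}=\sup_{W>0}\|U\|_W^2,\quad
\|U\|_W=\|W^{1/2}UW^{-1/2}\| ,
\label{diag}
\end{equation}
where the supremum is over positive definite weights.

\subsection{The limit on all protocols}

Purify all operations of type (a). For a given measurement record, the part of the state in which no photon has been lost is $\sum_m|m\rangle\otimes VK_m|\mathrm{in}\rangle$. Here $|m\rangle$ is an orthonormal basis of everything outside the nodes, and $V$ is the product of the rotations made so far. Fix a weight and sum $W(K_m)$ over $m$ and over all records. The sum starts at $W(I)$.

Step (a) is an isometry on the label $m$ and the record, so it preserves the sum. Step (b) changes only $V$. For step (c), take a basis with definite photon numbers in each frequency mode. Each photon then multiplies $K_m$ from the left by some $\varphi(\rho\sigma)$.

Von Neumann's inequality states that $\|\varphi(T)\|\le\max_{|z|\le1}|\varphi(z)|$ for every Hilbert space contraction $T$ \cite{Agler}. By Eq.~(\ref{weight}), left multiplication by $\rho\sigma$ is a contraction for the inner product $W$, after its null space is divided out. Step (c) therefore cannot increase the sum, and at the end
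\begin{equation}
\sum_{\rm accepted}W(K_m)\le W(I).
\label{mono}
\end{equation}
If the protocol performs $U$, every accepted operator is $K_m=c_mV_m^\dagger U$, with $\sum|c_m|^2=\eta$. Thus $\eta\min_VW(VU)\le W(I)$, which is one half of Eq.~(\ref{main}).

\subsection{Optimal gating with one flying photon}

Let $1/\eta$ be the right side of Eq.~(\ref{main}). Consider the convex cone generated by all
\[
|B\rangle\langle B|\qquad\text{and}\qquad
|B\rangle\langle B|-\rho^2|\sigma B\rangle\langle\sigma B| .
\]
The generators with $\langle B|B\rangle=1$ form a compact set and have trace at least $1-\rho^2$, so the cone is closed. The nonzero linear functionals that are nonnegative on it are exactly the weights.

The convex hull of the matrices $|I\rangle\langle I|-\eta|VU\rangle\langle VU|$ is compact. If it missed the cone, a separating functional would be a weight with $W(I)<\eta W(VU)$ for all $V$, contrary to the definition of $\eta$. There are therefore finitely many $\sigma_m$, $B_m$ and $K_l=\sqrt{\eta p_l}\,V_lU$, with $\sum_lp_l=1$, such that
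\begin{multline}
|I\rangle\langle I|+\sum_m|\rho\sigma_mB_m\rangle\langle\rho\sigma_mB_m|\\
\ge\sum_l|K_l\rangle\langle K_l|+\sum_m|B_m\rangle\langle B_m| .
\label{primal}
\end{multline}
Let the vectors on the left be the columns of $E$, and those on the right the columns of $E'$. Since $EE^\dagger\ge E'E'^\dagger$, we have $E'=EG$ with $\|G\|\le1$; one takes $G=E^+E'$, where $E^+$ is the pseudoinverse. The numerical matrix $G^T$ is a contraction, so it is a block of a lossless interferometer.

Say that a mode carries $K$ if the joint state contains the term $|\text{photon in that mode}\rangle\otimes K|\mathrm{in}\rangle$. The interferometer transforms the carried operators as
\begin{equation}
(I,\ \rho\sigma_mB_m)\longmapsto(K_l,\ B_m).
\end{equation}

Suppose that a set of delay loops carries $\alpha B_m$, for a small number $\alpha$. One round has two stages. First, each loop mode in turn is reflected from its node, between a rotation of the qubit and the inverse rotation. This multiplies that mode by $\rho\sigma_m$ and leaves the others unchanged. Second, the loop modes enter the interferometer together with a fresh time bin of the same photon, carrying $\alpha I$. Detector $l$ receives $\alpha K_l$, and the loops again carry $\alpha B_m$. A click at detector $l$ in any of $J$ rounds heralds $V_lU$, and $V_l$ is undone at the end.

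It remains to load the loops. For each $m$ and $Q$, use a path that applies $\rho^{|Q|}Q$ by successive reflections, and feed it with amplitude $2^n\alpha\rho^{-|Q|}(B_m)_Q$. One port of a balanced combiner of the $4^n$ paths then carries exactly $\alpha B_m$. In the diagonal case only strings of $Z$'s are fed, so no rotations are needed. Loading takes a fraction $\alpha^2\Lambda$ of the photon, where
\[
\Lambda=4^n\sum_{m,Q}\rho^{-2|Q|}|(B_m)_Q|^2
\]
does not depend on $J$. Normalization gives $\alpha^2=1/(J+\Lambda)$. The gate is thus exact for every $J$ and succeeds with probability $\eta J/(J+\Lambda)$. Letting $J\to\infty$ proves Eq.~(\ref{main}).

\section{APPLICATION}

\subsection{Arbitrary gates and cluster states}

Both $\{Q\}$ and $\{QU\}$ are orthonormal bases, so $\sum_QW(QU)=\sum_QW(Q)$. Bound the minimum in Eq.~(\ref{main}) by the average over $V=Q$, and use $W(Q)\le(1+\epsilon)^{|Q|}W(I)$. For every gate this gives
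\begin{equation}
1/P(U)\le(1+3\epsilon/4)^n .
\label{univ}
\end{equation}
Hence $1-P(U)\le3n\epsilon/4\simeq3n/\sqrt C$, even if a circuit for $U$ needs exponentially many CPF gates. For diagonal $U$, averaging over strings of $Z$'s improves the bound to $(1+\epsilon/2)^n$.

For the opposite direction, let $q_j(K)$ be the sum of $|K_Q|^2$ over the strings that act nontrivially on qubit $j$. A factor $\sigma$ on qubit $j$ changes only $q_j$, and $0\le q_j\le\langle K|K\rangle$. It follows that $W(K)=\langle K|K\rangle+\epsilon\sum_jq_j(K)$ is a weight. If $U$ consists of $n/2$ parallel swaps, then $q_j(VU)=3/4$ for all $j$ and $V$. Thus $1/P\ge1+3n\epsilon/4$, and Eq.~(\ref{univ}) is sharp to first order.

Now let $U_{\rm cl}$ be the product of the CPF gates on the edges of any graph without isolated vertices. It turns $|+\rangle^{\otimes n}$ into the cluster state. Its two diagonal blocks for $x_j=0$ and $x_j=1$ are orthogonal operators, so $q_j(VU_{\rm cl})\ge1/2$. Therefore
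\begin{equation}
1+n\epsilon/2\le1/P(U_{\rm cl})\le(1+\epsilon/2)^n .
\label{cluster}
\end{equation}
To first order the failure probability is $2n/\sqrt C$, whatever the number of edges. The roughly $2n$ sequential gates of a square lattice cost $12n/\sqrt C$ \cite{Goto,Kikura}.

For $n=2$, Eq.~(\ref{cluster}) limits a CPF gate to $P\le\rho^2$. Any circuit of separately heralded CPF gates that connects $n$ nodes therefore succeeds with probability at most $\rho^{2(n-1)}$. Many gates can be performed with far less loss than this, as we show next.

\subsection{Phase flips conditioned on a Boolean function}

Let $f:\{0,1\}^n\to\{0,1\}$ be nonconstant, and put $u(x)=(-1)^{f(x)}$ and $U_f=\sum_xu(x)|x\rangle\langle x|$. The adversary bound $A=\mathrm{Adv}(f)\ge1$ has two equivalent definitions \cite{HLS,Reichardt}.

In the first, $A$ is the largest norm of a real symmetric matrix $\Gamma$ with two properties: $\Gamma_{xy}=0$ when $f(x)=f(y)$, and for each $j$ the block with $x_j=0$, $y_j=1$ has norm at most one. In the second, $A$ is the least value of $\max_x\sum_j\|a_j(x)\|^2$ over real vectors satisfying
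\begin{equation}
\sum_{j:\,x_j\ne y_j}a_j(x)\cdot a_j(y)=1\quad\text{when }f(x)\ne f(y).
\label{dual}
\end{equation}
For example, $A=\sqrt{k(n-k+1)}$ for the function that tests whether at least $k$ bits equal one \cite{Reichardt}.

Put $L=1+\ln(1+n\epsilon)$ and $\xi=\sqrt{\epsilon AL}$. We prove that
\begin{equation}
\frac{\epsilon A}{1+\epsilon A}\le1-P_0(U_f)\le\frac{\epsilon A}{1-4\xi}.
\label{adv}
\end{equation}
The left inequality always holds, and the right one holds for $\xi\le1/10$. The optimal failure probability is thus $[4+o(1)]A/\sqrt C$ along any family of functions and cavities with $\xi\to0$. This includes networks with $n\gg\sqrt C$, on which circuits of two-node gates almost always fail.

\emph{Lower bound on the failure probability.} An optimal $\Gamma$ anticommutes with $U_f$, so it has a unit eigenvector $\chi$ with eigenvalue $+A$. Introduce $n$ fictitious reference qubits, and let $Y$ be the bitwise CNOT from the reference to the nodes. Define
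\begin{gather}
|\psi\rangle=Y|0\rangle|\chi\rangle=\sum_x\chi_x|x\rangle|x\rangle,\qquad
\tilde\Gamma=Y(I\otimes\Gamma)Y,\notag\\
W(K)=\langle\psi|K^\dagger(A+2/\epsilon-\tilde\Gamma)K|\psi\rangle .
\label{advweight}
\end{gather}
For $\sigma$ on node $j$, the operator $Y\sigma Y$ is a unitary on the nodes controlled by reference bit $j$. Conjugating $I\otimes\Gamma$ by it changes only the blocks that are off-diagonal in this bit, and multiplies them by unitaries. Hence $\|\sigma\tilde\Gamma\sigma-\tilde\Gamma\|\le2$. Since $W(K)\ge(2/\epsilon)\|K\psi\|^2$, we get $W(\sigma K)\le(1+\epsilon)W(K)$, so $W$ is a weight.

On $\psi$, applying $U_f$ to the nodes equals applying it to the reference, where it anticommutes with $\tilde\Gamma$. Thus $W(I)=2/\epsilon$ and $W(U_f)=2A+2/\epsilon$. This gives $1/P_0\ge1+\epsilon A$, the left inequality.

\emph{Upper bound on the failure probability.} Fix a weight $W>0$ in Eq.~(\ref{diag}). Let $\Pi_0$ and $\Pi_1$ be the diagonal projectors onto $f=0$ and $f=1$, and let $\theta$ be the least angle between their ranges in the inner product $W$. Then
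\begin{equation}
\|U_f\|_W^2=\frac{1+\cos\theta}{1-\cos\theta},\quad
\|\Pi_0\|_W=\|\Pi_1\|_W=\frac1{\sin\theta}.
\label{angle}
\end{equation}
It is enough to show that
\begin{equation}
2\cos\theta\le\frac{\epsilon A}{1-4\xi},
\label{goal}
\end{equation}
which we do in four steps.

$(i)$ We first compare the norm given by $W$ with the ordinary one. Averaging $QWQ$ over all strings of $Z$'s gives the diagonal part $W_d$ of $W$, so $(1+\epsilon)^{-n}W\le W_d\le(1+\epsilon)^nW$. Replacing $W$ by $W_d^{-1/2}WW_d^{-1/2}$ does not change $\theta$. We may therefore assume $\|\ln W\|\le n\epsilon$. Write $\hat q=W^{1/2}qW^{-1/2}$ for diagonal $q$, and $T_j=\hat Z_j$. We claim that
\begin{equation}
\|T_j-T_j^\dagger\|\le\epsilon,\qquad\|T_j-Z_j\|\le\epsilon L .
\label{T}
\end{equation}

We have $T_j^2=I$ and $\|T_j\|\le1/\rho$. Thus $H=T_j^\dagger T_j$ has inverse $T_jT_j^\dagger$ and spectrum in $[\rho^2,\rho^{-2}]$. The identity $(T_j-T_j^\dagger)^\dagger(T_j-T_j^\dagger)=H+H^{-1}-2$ gives $\|T_j-T_j^\dagger\|\le\rho^{-1}-\rho\le\epsilon$.

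For the second claim, work in an eigenbasis of $\ln W$, and let $y$ be the row eigenvalue minus the column eigenvalue. The entries of $T_j$ and $T_j^\dagger$ are those of $Z_j$ times $e^{y/2}$ and $e^{-y/2}$. Hence $T_j-Z_j$ is obtained from $T_j-T_j^\dagger$ by multiplying the entries by
\[
\frac{1+\tanh(y/4)}2=\frac12+2\int_0^\infty\frac{\sin yt}{\sinh2\pi t}\,dt .
\]
Multiplying entries by $e^{iyt}$ is a unitary conjugation, and multiplying by $y$ is the commutator with $\ln W$. Multiplication by $\sin yt=y\int_0^t\cos yt'\,dt'$ therefore has norm at most $\min(1,2n\epsilon t)$. Splitting the integral at $t=1/(2n\epsilon)$ bounds the whole multiplier by
\[
\frac12+\frac1\pi\left(1+\ln\coth\frac{\pi}{2n\epsilon}\right)\le\frac12+\frac L\pi\le L ,
\]
where we used $\coth z\le1+1/z$. This proves Eq.~(\ref{T}). A similar logarithm is known for perturbations of matrix square roots \cite{Mathias}.

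$(ii)$ Next we build an approximation to $u$. Take optimal vectors in Eq.~(\ref{dual}) and set
\[
v(x)=\bigoplus_ja_j(x)\otimes|x_j\oplus f(x)\rangle .
\]
Let $\mathsf Z(x)$ act as $(-1)^{x_j}$ on the $j$th summand. When $x_j\ne y_j$, the two attached bits agree exactly if $f(x)\ne f(y)$. Equation (\ref{dual}) therefore gives, for all $x$ and $y$,
\[
1+\mathsf Z(x)v(x)\cdot\mathsf Z(y)v(y)=u(x)u(y)+v(x)\cdot v(y).
\]
So there is a real orthogonal matrix, independent of $x$, with
\begin{equation}
\begin{pmatrix}d&c\\ b&M\end{pmatrix}
\begin{pmatrix}1\\ \mathsf Zv\end{pmatrix}
=\begin{pmatrix}u\\ v\end{pmatrix}.
\label{O}
\end{equation}
This equation and its inverse give $u=d+c\mathsf Zv$, $b=(1-M\mathsf Z)v$ and $c=uv^T\mathsf Z(1-\mathsf ZM)$. Define
\[
F(R)=d+cR(1-MR)^{-1}b,\qquad p(x)=F(\lambda\mathsf Z(x)),
\]
with $0<\lambda<1$. The function $p$ is real. Von Neumann's inequality, applied to $(1-z)/(1-\lambda z)$, yields
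\begin{equation}
\|(1-\lambda M\mathsf Z)^{-1}b\|,\ \|c(1-\lambda\mathsf ZM)^{-1}\|\le\frac{2\sqrt A}{1+\lambda}.
\label{wit}
\end{equation}
Substituting for $u$ and $b$ gives $u-p=(1-\lambda)c(1-\lambda\mathsf ZM)^{-1}\mathsf Zv$. Hence
\begin{equation}
|u-p|\le2A\,\frac{1-\lambda}{1+\lambda}.
\label{up}
\end{equation}
We choose $\lambda=1-\xi/A$, so that $|u-p|\le\xi/(1-\xi)$.

$(iii)$ Regard $p$ as a diagonal operator. Let $\mathsf Z$ and $\mathsf T$ now act on the $j$th summand as $Z_j$ and $T_j$. Then $p=F(\lambda\mathsf Z)$ and $\hat p=F(\lambda\mathsf T)$. Because $p$ is real, also $\hat p^\dagger=W^{-1/2}pW^{1/2}=F(\lambda\mathsf T^\dagger)$.

The inverses in Eq.~(\ref{wit}) have norm at most $A/\xi$, and $\|\mathsf T-\mathsf Z\|\le\epsilon L=\xi^2/A$. By the Neumann series, replacing $\mathsf Z$ by $\mathsf T$ or $\mathsf T^\dagger$ increases the bound (\ref{wit}) by a factor of at most $1/(1-\xi)$. We now use the identity
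\[
F(R)-F(R')=c(1-R'M)^{-1}(R-R')(1-MR)^{-1}b .
\]
Together with Eq.~(\ref{T}) and $4\lambda\le(1+\lambda)^2$, it gives
\begin{equation}
\|\hat p-\hat p^\dagger\|\le\frac{\epsilon A}{(1-\xi)^2},\qquad
\|\hat p-p\|\le\frac{\xi^2}{1-\xi}.
\label{pp}
\end{equation}
For $\xi\le1/10$ it follows that $\|\hat p-U_f\|\le5\xi/4$, and so $\|p^2-I\|_W=\|\hat p^2-I\|\le3\xi$. The binomial series for $|p|=\sqrt{p^2}$ then shows that $e=|p|-I$ satisfies
\begin{equation}
\|e\|_W\le1-\sqrt{1-3\xi}\le2\xi .
\label{e}
\end{equation}

$(iv)$ Take $\phi_0$ and $\phi_1$ in the ranges of $\Pi_0$ and $\Pi_1$, of unit $W$-norm, with $\langle\phi_0|W|\phi_1\rangle=\cos\theta$. Since $p$ has the sign of $u$,
\[
\langle\phi_0|(pW-Wp)|\phi_1\rangle=2\cos\theta+\langle\phi_0|(eW+We)|\phi_1\rangle .
\]
The left side has modulus at most $\|\hat p-\hat p^\dagger\|$. The operator $e$ preserves both ranges, so by Eq.~(\ref{e}) the last term has modulus at most $4\xi\cos\theta$. Thus
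\[
2(1-2\xi)\cos\theta\le\epsilon A/(1-\xi)^2 .
\]
As $(1-2\xi)(1-\xi)^2\ge1-4\xi$, this proves Eqs.~(\ref{goal}) and (\ref{adv}). The function $p$ served only to estimate $W$. The gate itself is the exact one of Sec.~II\,D.

\subsection{Remote measurement and controlled operation}

Single-qubit rotations can help with some $U_f$; for the parity function they do the whole job. For the following two tasks, however, the adversary bound governs the loss even when arbitrary rotations are allowed.

The first is a nondestructive measurement of $f$. Here every accepted Kraus operator is a multiple of $\Pi_0$ or $\Pi_1$, according to the announced result. Let $P_M$ be the best success probability that can be guaranteed for all inputs. The state $V\Pi_i\psi$ has a definite value of $f$ on the reference, so the mean of $\tilde\Gamma$ in it is zero. Equations (\ref{mono}) and (\ref{advweight}) give $1/P_M\ge1+\epsilon A/2$.

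Conversely, remove the detectors from the protocol for $U_f$. All its outputs carry multiples of $U_f$, so they form one mode. Interfering this mode with a bypass of equal output amplitude yields $I\pm U_f$, and so $1/P_M\le(1+1/P_0)/2$. With Eqs.~(\ref{angle}) and (\ref{goal}) we find, for $\xi\le1/10$,
\begin{equation}
\frac{\epsilon A}{2+\epsilon A}\le1-P_M\le\frac{\epsilon A}{2(1-4\xi)} .
\end{equation}
The optimal failure probability of the measurement is asymptotic to $2A/\sqrt C$.

The second task is to flip the phase of one ensemble if a nonconstant function $h$ of the others equals one. This is $U_f$ for $f=x_1h(x_2,\dots,x_n)$, and two Hadamard gates turn it into $x_1\mapsto x_1\oplus h$. Use the weight (\ref{advweight}) for $h$, with qubit 1 maximally entangled with one more reference qubit. For any $V$, the branches $x_1=0$ and $x_1=1$ contribute opposite means of $\tilde\Gamma$. Hence
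\begin{equation}
1/P(U_f)\ge1+\epsilon\,\mathrm{Adv}(h)/2 .
\end{equation}
Multiplying the vectors for $h$ in Eq.~(\ref{dual}) by $x_1$ and adding $a_1=1$ shows that $\mathrm{Adv}(f)\le\mathrm{Adv}(h)+1$. By Eq.~(\ref{adv}), the optimal failure probability is therefore of order $\mathrm{Adv}(h)/\sqrt C$ whenever $\xi\le1/10$.

\section{DISCUSSION}

Unit fidelity costs nothing at leading order. Suppose that a protocol without rotations succeeds on $\psi$ with probability $\eta$, and that its output is within trace distance $\delta$ of $U_f\psi$. Equation (\ref{mono}) still gives $1/\eta\ge1+\epsilon A(1-\delta)$.

The nodes need not be identical. Equation (\ref{main}) and its derivation hold with a separate $\rho_j$ for each node. The blockade can also replace the single-atom cooperativity by a collective one \cite{Das,Vaneecloo}. Our results apply to such nodes with $\tau$ equal to the largest value of the left side of Eq.~(\ref{dist}), because a passive two-port can map any pair of amplitudes at that distance to $\pm\rho$.

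The constructions assume stable, lossless interferometers and time bins that are long compared with the response time of the nodes. Source and detector efficiencies enter once per gate. For a general gate the number of modes and rounds can be exponential in $n$, so Eq.~(\ref{main}) is the limit set by the cavities and is not always a practical design. Section V gives a family for which the optimal network is small.

The upper bounds on the success probability concern reflection protocols in which a lost photon ends the run. They do not cover driving of the optical transition, auxiliary atoms inside the cavities \cite{Borregaard}, or recovery from loss with a separate quantum memory. We have also not determined whether the factor $L$ in the condition for Eq.~(\ref{adv}) can be removed.

\section{EXTENSION TO WEAK COUPLING AND BAD CAVITIES}

The estimate (\ref{adv}) is sharp only at large $C$, but Eq.~(\ref{main}) has no such restriction. We now evaluate it for a family of gates at every $C$. Let $f$ be a read-once formula, that is, an expression in AND, OR and NOT in which each of the $n$ variables occurs once. Then
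\begin{equation}
P_0(U_f)=\frac{1-\sqrt{1-\tau^{2n}}}{1+\sqrt{1-\tau^{2n}}},\qquad\tau=\frac{C}{C+2},
\label{formula}
\end{equation}
whatever the shape of the formula.

To derive this, eliminate OR by De Morgan's rule and identify each subformula with its diagonal projector. Fix a weight $W>0$. Since $\|Z_j\|_W\le1/\rho$, Eq.~(\ref{angle}) shows that a variable has $W$-norm at most $1/\tau$. By the same equation, NOT preserves the norm. AND is a product of projectors, so its norm is at most the product of the two norms. By induction, $\sin\theta\ge\tau^n$.

Equality holds for the weight $W=(I+\sqrt{1-\tau^2}\,X)^{\otimes n}$, where $X$ is the Pauli matrix. Here each variable has norm exactly $1/\tau$. Each AND joins disjoint sets of qubits, so it is a tensor product and the norms multiply. Equations (\ref{diag}) and (\ref{angle}) now give Eq.~(\ref{formula}).

A long pulse attains this value in a static network. A beam splitter of real amplitude reflectivity $a$, closed into a ring through a subnetwork of response $z$, has response $\mu_a(z)$. We represent a subformula $h$ on $k$ variables by the response $\tau^kh(x)$. A ring with $a=\rho$ around node $j$ gives $\tau x_j$. Two subnetworks in series give their AND, and a ring with $a=\tau^k$ gives NOT. Finally, Eq.~(\ref{formula}) says that $2\sqrt{P_0}/(1+P_0)=\tau^n$. A ring with $a=\sqrt{P_0}$ therefore turns $\tau^nf(x)$ into $\sqrt{P_0}\,(-1)^{f(x)}$.

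The network has $O(n)$ beam splitters and needs no qubit rotations. For $C=200$ and $n=16$, Eq.~(\ref{formula}) gives $P_0\approx0.31$. Every circuit of separately heralded two-node CPF gates for the same task succeeds with probability at most $\rho^{30}<0.015$.

We can also find the exponent of every gate as $C\to0$, where $\rho\simeq C/4$. Let $k$ be the least integer such that some $VU$ contains only Pauli strings with $|Q|\le k$. For this $V$ and any weight, the triangle inequality gives $W(VU)\le4^n\rho^{-2k}W(I)$.

In the other direction, take $W(K)=\sum_Q\rho^{-2|Q|}|K_Q|^2$. It is a tensor product of one-qubit forms with eigenvalues $1$ and $\rho^{-2}$, so it obeys Eq.~(\ref{weight}). By compactness and the choice of $k$, the number $c_U=\min_V\sum_{|Q|\ge k}|(VU)_Q|^2$ is positive. Equation (\ref{main}) yields
\begin{equation}
4^{-n}\rho^{2k}\le P(U)\le\rho^{2k}/c_U .
\end{equation}
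Every gate thus remains available at unit fidelity in an arbitrarily bad cavity, with optimal success probability of order $C^{2k}$.

\section{CONCLUSION}

We have found the optimal success probability of every gate in the reflection architecture for ensemble qubits, and have shown that a single flying photon approaches it. In good cavities the loss of a conditional phase flip is fixed by the adversary bound of the condition. In bad cavities the success probability is governed by the Pauli degree of the gate. For read-once formulas one expression covers both regimes, and a passive network of linear size attains it.

\begin{thebibliography}{99}
\bibitem{DK} L.-M. Duan and H. J. Kimble, Phys. Rev. Lett. \textbf{92}, 127902 (2004).
\bibitem{DWK} L.-M. Duan, B. Wang, and H. J. Kimble, Phys. Rev. A \textbf{72}, 032333 (2005).
\bibitem{Mei} F. Mei, M. Feng, Y.-F. Yu, and Z.-M. Zhang, arXiv:0910.0585.
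\bibitem{Lukin} M. D. Lukin \emph{et al.}, Phys. Rev. Lett. \textbf{87}, 037901 (2001).
\bibitem{Daiss} S. Daiss \emph{et al.}, Science \textbf{371}, 614 (2021).
\bibitem{Vaneecloo} J. Vaneecloo, S. Garcia, and A. Ourjoumtsev, Phys. Rev. X \textbf{12}, 021034 (2022).
\bibitem{Goto} H. Goto and K. Ichimura, Phys. Rev. A \textbf{82}, 032311 (2010).
\bibitem{Kikura} S. Kikura, K. Tanji, A. Goban, and S. Sunami, arXiv:2507.01229.
\bibitem{Nadarloo} A. Nadarloo and M. Gholami Ahangaran, arXiv:2612.01536.
\bibitem{Mitchison} G. Mitchison and S. Massar, Phys. Rev. A \textbf{63}, 032105 (2001).
\bibitem{Cohen} I. Cohen and K. M{\o}lmer, Phys. Rev. A \textbf{98}, 030302(R) (2018).
\bibitem{Zhang} W. Zhang, J. Zheng, Y. Wang, and T. Li, arXiv:2605.03682.
\bibitem{Propp} T. B. Propp, B. Tissot, A. S. S{\o}rensen, and S. D. C. Wehner, arXiv:2604.03495.
\bibitem{Spalek} R. \v{S}palek, arXiv:quant-ph/0703237.
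\bibitem{Agler} J. Agler and J. E. McCarthy, \emph{Pick Interpolation and Hilbert Function Spaces} (American Mathematical Society, Providence, 2002).
\bibitem{Low} G. H. Low, arXiv:2610.01125.
\bibitem{BY} A. Belovs and D. Yolcu, arXiv:2301.02003.
\bibitem{BDE} S. Ben-David and M. H. Ebtehaj, arXiv:2610.06835.
\bibitem{HLS} P. H{\o}yer, T. Lee, and R. \v{S}palek, in \emph{Proceedings of the 39th ACM Symposium on Theory of Computing} (2007), p. 526.
\bibitem{Reichardt} B. W. Reichardt, arXiv:0904.2759.
\bibitem{Mathias} R. Mathias, SIAM J. Matrix Anal. Appl. \textbf{18}, 861 (1997).
\bibitem{Das} S. Das \emph{et al.}, Phys. Rev. A \textbf{93}, 040303(R) (2016).
\bibitem{Borregaard} J. Borregaard, P. K\'om\'ar, E. M. Kessler, A. S. S{\o}rensen, and M. D. Lukin, Phys. Rev. Lett. \textbf{114}, 110502 (2015).
\end{thebibliography}

\end{document}
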